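\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nash Group Actions]{Algebraization of Nash Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we prove that every Nash action on a connected affine Nash manifold comes from an action of a real algebraic group on a smooth Deligne--Mumford stack. The same holds for every continuous action of a connected locally compact group by Nash diffeomorphisms, and locally for Nash actions on arbitrary Nash manifolds. This extends the Hrushovski--Pillay theorems from groups to their actions. Moreover, we obtain Nash linearization and slice theorems at points with reductive stabilizer, a Chevalley theorem for actions, and Zimmer's dimension bound for $\SL_m(\Z)$ on affine Nash manifolds which need not be compact.
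\end{abstract}

\maketitle

\section{Introduction}

A Nash manifold is a Hausdorff real analytic manifold with a finite semialgebraic atlas. It is called affine if it has a Nash embedding in some $\R^N$. Nash groups are the group objects among Nash manifolds, and an action $G\times M\to M$ is a Nash action if it is a Nash map. The background can be found in \cite{BCR} and \cite{Sh}. Nash actions are the framework in which Schwartz functions are used in representation theory, see \cite{AG} and \cite{CS}. A basic question is how far they are from algebraic actions.

For manifolds and for groups separately, the answer is known. By Artin and Mazur \cite{AM}, an affine Nash manifold is an open subset of the real points of a smooth variety. By Hrushovski and Pillay \cite{HP1,HP2}, every Nash group is locally isomorphic to a real algebraic group, and an affine one is a finite cover of an open subgroup of such a group. A structure theory was developed in \cite{Sun} and \cite{FS}, and Bao, Chen and Hu \cite{BCH} classified the connected commutative Nash groups, extending \cite{MS} and \cite{BVO}. For actions, the closest results that we know are those of Zaitsev \cite{Za} and Huckleberry--Zaitsev \cite{HZ}. They relate bounded degree, Nash actions and algebraic actions for groups of \emph{birational} automorphisms of complex domains. A Nash diffeomorphism, however, is in general only one branch of a multivalued correspondence. In this article, we algebraize arbitrary Nash actions, at every point of the manifold.

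Actions on varieties, or even on algebraic spaces, do not suffice for this purpose (see Section \ref{examples}). Let $\sG$ be a real algebraic group, not necessarily linear or connected. A \emph{$\sG$-chart} consists of
\begin{itemize}
\item a groupoid $s,t:\sR\rightrightarrows\sU$ of smooth separated schemes of finite type over $\R$;
\item a homomorphism $c:\sR\to\sG$ such that $(c,s):\sR\to\sG\times\sU$ is \'etale.
\end{itemize}
A smooth $\sG$-variety $\sU$ gives the chart $\sR=\sG\times\sU$. In general, let $\mathcal X$ be the quotient stack of $\sG\times\sU$ by the smooth groupoid whose arrows are $(g,r):(g\,c(r),s(r))\to(g,t(r))$. Its stabilizers are finite, so $\mathcal X$ is a smooth Deligne--Mumford stack of finite type, possibly non-separated. The group $\sG$ acts on it by left translation. The map $\sU=\{e\}\times\sU\to\mathcal X$ is \'etale, since its base change to $\sG\times\sU$ is $(c,s)$.

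Let a group $H$ act on a Nash manifold $M$ by Nash diffeomorphisms. An \emph{algebraic model} of the action consists of a $\sG$-chart, an open Nash embedding $M\subseteq\sU(\R)$, a homomorphism $\rho:H\to\sG(\R)$ and a map $\theta:H\times M\to\sR(\R)$, Nash in the second variable, such that
\begin{itemize}
\item $\theta(h,x)$ is an arrow from $x$ to $hx$ with $c(\theta(h,x))=\rho(h)$;
\item $\theta(h'h,x)=\theta(h',hx)\,\theta(h,x)$.
\end{itemize}
In the language of stacks, this is a $\rho$-equivariant \'etale Nash map $M\to\mathcal X(\R)$. As in the case of groups, it need not be injective.

A group of Nash diffeomorphisms of a connected affine Nash manifold $M\subseteq\R^N$ is called \emph{bounded} if the Zariski closures of the graphs of its elements have bounded degree. Our main result is the following.

\begin{thm}\label{main1}
Let $H$ be a group of Nash diffeomorphisms of a connected affine Nash manifold $M$. The following are equivalent:
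\begin{enumerate}
\item $H$ is bounded;
\item $H$ is contained in a Nash group $G$ with a faithful Nash action on $M$;
\item the action of $H$ has an algebraic model.
\end{enumerate}
If they hold, then $G$ can be chosen affine, and its action has an algebraic model in which $\rho$ and $\theta$ are Nash maps and $\rho$ has finite kernel and open image.
\end{thm}

Continuity alone forces these conditions, in the spirit of Hilbert's fifth problem.

\begin{thm}\label{main2}
Let $M$ be a connected affine Nash manifold.
\begin{enumerate}
\item Let $H$ be a locally compact group with $H/H^0$ compact, acting continuously and faithfully on $M$ by Nash diffeomorphisms. Then $H$ is bounded, and the inclusion $H\to G$ of Theorem \ref{main1} is continuous.
\item Every Nash action of a Nash group on $M$ has an algebraic model in which $\rho$ and $\theta$ are Nash. If the action is faithful, then the group is affine.
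\end{enumerate}
\end{thm}

The proofs do not use \cite{HP1,HP2}. Applied to left translations, they recover the theorem of \cite{HP2} on connected affine Nash groups. Without affineness, the local statement remains true.

\begin{thm}\label{local}
Consider a Nash action of a Nash group $G$ on an arbitrary Nash manifold $M$, and let $x\in M$. There are a $\sG$-chart, a local Nash isomorphism $\rho$ from $G$ to $\sG(\R)$ and an open Nash embedding of a neighborhood of $x$ in $\sU(\R)$ such that
$$g\,u=t\circ(c,s)^{-1}(\rho(g),u)$$
near $(e,x)$. Here $(c,s)^{-1}$ is the local inverse through the unit arrow at $x$.
\end{thm}

We turn to applications. Analytic actions of compact or semisimple groups can be linearized at a fixed point by averaging, see \cite{MZ}, \cite{GS} and \cite{Ku}. Averaging does not preserve Nash functions: the average of $(1-x_1)^{-1/2}$ over the rotations of the plane is an elliptic integral. The algebraic model allows us to use the theorem of Alper, Hall and Rydh \cite{AHR} instead. Write $\mathcal O$ for the ring of Nash germs at $0\in\R^n$ and $\mathfrak m$ for its maximal ideal. Boundedness of a group of germs is defined by graphs as above.

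\begin{thm}\label{linear}
Let $H$ be a group of germs of Nash diffeomorphisms of $(\R^n,0)$ which acts completely reducibly on $\mathcal O/\mathfrak m^k$ for all $k$. Then $H$ is conjugate to a linear group by a Nash germ if and only if it is bounded.
\end{thm}

Call a Nash group reductive if all its finite-dimensional Nash representations are completely reducible. We obtain a Nash version of Luna's theorem \cite{Lu}, with no assumption of affineness or properness.

\begin{thm}\label{slice}
Consider a Nash action of a Nash group $G$ on a Nash manifold $M$, and a point $x$ whose stabilizer $H$ is reductive. There are an $H$-stable open semialgebraic neighborhood $S$ of $0$ in $T_xM/T_x(Gx)$ and an $H$-equivariant Nash map $(S,0)\to(M,x)$ such that $G\times^HS\to M$ is a local diffeomorphism.
\end{thm}

Recall that a Nash group is almost linear if it has a Nash representation with finite kernel. The next result carries the Chevalley theorem of \cite{FS} over to actions.

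\begin{thm}\label{chevalley}
Consider a faithful Nash action of a connected Nash group $H$ on a connected affine Nash manifold $M$. There are a real abelian variety $\mathsf A$, a surjective Nash homomorphism $H\to\mathsf A(\R)^0$ with almost linear kernel, and an equivariant Nash map $M\to\mathsf A(\R)^0$. Thus the action is induced from an almost linear normal subgroup. If $b_1(M)=0$, then $H$ is almost linear.
\end{thm}

Finally, the method reduces actions of $\SL_m(\Z)$ to the birational case treated by Cantat and Xie \cite{CX}. For smooth actions on compact manifolds, the dimension bound below is due to Brown, Fisher and Hurtado \cite{BFH}.

\begin{thm}\label{zimmer}
Let $\Gamma$ be a subgroup of finite index in $\SL_m(\Z)$, $m\geq3$, acting with infinite image by Nash diffeomorphisms on a connected affine Nash manifold $M$. Then $\dim M\geq m-1$. If equality holds, then $M$ is a Nash covering of $\mathbb P^{m-1}(\R)$, and a subgroup of finite index in $\Gamma$ acts by lifts of the standard projective action or of its dual.
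\end{thm}

The plan of the article is as follows. In Section \ref{bounded1}, we attach an algebraic action to a bounded group at the generic point. In Section \ref{bounded2}, we extend it across the remaining points, where the stack appears. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{affine}, and Theorem \ref{local} in Section \ref{arbitrary}. Sections \ref{slices} and \ref{applications} contain the applications. In the last section, examples of dimension one and two show that our hypotheses and the use of stacks are needed.

\section{Algebraization of Bounded Groups I}\label{bounded1}

We treat two settings at once.
\begin{itemize}
\item \emph{Global setting.} $H$ is a group of Nash diffeomorphisms of a connected affine Nash manifold $M$ of dimension $n$. We put $\Sigma=M$, and $E$ is the fraction field of the ring of Nash functions on $M$.
\item \emph{Local setting.} $H$ is a group of germs of Nash diffeomorphisms of $(\R^n,0)$. We put $\Sigma=\{0\}$, and $E$ is the fraction field of $\mathcal O$.
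\end{itemize}
In both settings $E$ is a formally real field of transcendence degree $n$ over $\R$, on which $H$ acts faithfully by $hy=y\circ h^{-1}$.

Fix a transcendence basis $z=(z_1,\dots,z_n)$ consisting of Nash functions. A subset of $E$ is called bounded if, for some $d$, each of its elements $y$ satisfies $P(z,y)=0$ for a nonzero polynomial $P$ of degree at most $d$. For a tuple $y$ in $E$, write $\deg(y)$ for the degree of its locus, namely the affine variety defined by all polynomial relations among its entries.

\begin{lem}\label{bezout}
Let $y$ range over a set of $N$-tuples in $E$.
\begin{enumerate}
\item The entries of $y$ range over a bounded set if and only if $\deg(z,y)$ is bounded. In this case $\deg(y)$ is bounded.
\item In this case, the elements $w\in E$ satisfying $Q(y,w)=0$, for a polynomial $Q$ of bounded degree with $Q(y,\cdot)\neq0$, form a bounded set.
\end{enumerate}
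The same holds for $E\otimes_\R\C$ over $\C$.
\end{lem}

\begin{proof}
If $P_i(z,y_i)=0$ with $P_i\neq0$, then the locus of $(z,y)$ is an irreducible component of $\{P_1=\dots=P_N=0\}$, because this set is finite over the generic point of $\mathbb A^n$. Its degree is bounded by B\'ezout's inequality. Linear projections do not increase degrees, and the locus of $(z,y_i)$ is a hypersurface. This proves (1). The locus of $(z,y,w)$ is a component of the intersection of $\{Q=0\}$ with the cylinder over the locus of $(z,y)$, which proves (2).
\end{proof}

Suppose that the orbits $Hz_i$ are bounded. Then all orbits are bounded by (2), so $\deg(y,hy)$ is bounded in $h$ for every tuple $y$. Conversely, such a bound for one tuple containing $z$ bounds the orbits $Hz_i$. The lemma holds for any transcendence basis. Hence these conditions are equivalent to the boundedness of $H$ as defined in the introduction, and they can be tested in any $H$-stable subfield of transcendence degree $n$. It also follows that $H$ is bounded if a subgroup of finite index is.

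\begin{lem}\label{lie}
Let a Lie group with finitely many components act continuously on a Nash manifold $M$ by Nash diffeomorphisms. If $M$ is connected and affine, then the resulting group of diffeomorphisms is bounded. If $M$ is arbitrary and $x$ is a fixed point, then the resulting group of germs at $x$ is bounded.
\end{lem}

\begin{proof}
We may assume that the Lie group $H$ is connected. By a theorem of Bochner and Montgomery \cite[Chapter V]{MZ}, the action map is real analytic. Fix $i$, and let $H_d$ be the set of $h$ for which the functions $z^\alpha(hz_i)^j$, $|\alpha|+j\leq d$, are linearly dependent. Their Taylor coefficients at a given point are analytic in $h$, and $H_d$ is defined by the vanishing of minors of the matrix of these coefficients. Since $H=\bigcup_dH_d$, some $H_d$ has an interior point by Baire's theorem. The corresponding minors vanish identically, so $H_d=H$.
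\end{proof}

A finitely generated subfield of $E$ is usually moved by $H$. The next proposition is the version for fields of Schlichting's theorem \cite{Sc}, cf.\ \cite{Wa}. We include the argument.

\begin{prp}\label{field}
Let $K\subseteq E$ be finitely generated of transcendence degree $n$ over $\R$. Suppose that $[K\cdot hK:K]\leq d$ for all $h\in H$. Then $E$ has an $H$-stable subfield $L$ which is finitely generated of transcendence degree $n$ over $\R$. The kernel of $H\to\Aut(L)$ is finite.
\end{prp}

\begin{proof}
Write $K=\R(a)$ for a tuple $a$. For a compositum $F$ of finitely many fields $hK$, put $\mu(F)=\max_h[F(ha):F]\leq d$. Let $\mu$ be the least value of $\mu(F)$, and let $\mathcal F$ be the family of composita attaining it. This family is $H$-stable. It is directed, since $\mu(F)$ does not increase when $F$ is enlarged.

For $F\in\mathcal F$, put $H_F=\{h\mid[F(ha):F]=\mu\}$. For $h\in H_F$, let $C(F,h)\subseteq F$ be the smallest field containing $\R$ over which the ideal of relations of $ha$ over $F$ is defined. Let $L_F\subseteq F$ be the compositum of these fields.

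Suppose that $F\subseteq F'$ lie in $\mathcal F$ and that $h\in H_{F'}$. Then
$$\mu=[F'(ha):F']\leq[F(ha):F]\leq\mu.$$
So $h\in H_F$, and the ideal over $F'$ is generated by the ideal over $F$. Hence $C:=C(F',h)=C(F,h)$, and $L_{F'}\subseteq L_F$. If $F$ is a compositum of $r$ conjugates of $K$, then
$$[F:L_{F'}]\leq[F(ha):C(ha)]\,[C(ha):C]\leq[F(ha):hK]\,\mu\leq d^r\mu.$$
This bound does not depend on $F'$. Therefore the fields $L_{F'}$ stabilize, and $L=\bigcap_{F'\in\mathcal F}L_{F'}$ satisfies $[F:L]<\infty$. It is $H$-stable because $hL_{F'}=L_{hF'}$.

An element of $H$ is determined by the images of finitely many coordinate functions. These functions are algebraic over $L$, which gives the last assertion.
\end{proof}

\begin{prp}\label{generic}
Suppose that $H$ is bounded. Then there are
\begin{itemize}
\item a real algebraic group $\sG$ acting faithfully on a smooth geometrically irreducible variety $\sX$ of dimension $n$;
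\item a homomorphism $\rho:H\to\sG(\R)$ with Zariski dense image;
\item a smooth geometrically irreducible quasi-affine variety $\sU$, with an open Nash embedding of $M$ (resp.\ of a neighborhood of $0$) in $\sU(\R)$;
\item a dominant rational map $f:\sU\dashrightarrow\sX$ such that $f\circ h=\rho(h)\circ f$ for all $h\in H$.
\end{itemize}
\end{prp}

\begin{proof}
Proposition \ref{field} applies to $K=\R(z)$ and gives a field $L$. Put $L_\C=L\otimes_\R\C$. If a projective model of $L_\C$ has homogeneous coordinates $(1:y_1:\dots:y_N)$, then the graph of the birational map induced by $h^{-1}$ has Segre coordinates $y_i\cdot hy_j$, where $y_0=1$. By Lemma \ref{bezout}, these graphs have bounded degree.

Weil's regularization theorem \cite{We}, in the form \cite[Theorem 2.5]{Ca}, says that a group of birational maps of bounded degree of a complex projective variety acts by automorphisms on some projective model. Let $Y$ be such a model of $L_\C$. The conjugation $\sigma$ of $L_\C$ over $L$ commutes with $H$, so $\sigma Y$ is another one. The closure of the graph of the birational identification of $Y$ with $\sigma Y$ is a projective model stable under both $H$ and $\sigma$. It descends to a real projective model $\sX'$ of $L$, on which $H$ acts by automorphisms.

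The group scheme $\Aut(\sX')$ is open in the Hilbert scheme of $\sX'\times\sX'$, and subvarieties of bounded degree have finitely many Hilbert polynomials. Hence the Zariski closure $\sG$ of the image of $H$ is of finite type. Let $\sX$ be the smooth locus of $\sX'$.

The field $L$ is generated by quotients of finitely many Nash functions. By the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR}, there is a variety $\sU$ as in the statement on which these functions are regular. The inclusion $L\subseteq\R(\sU)$ defines $f$.
\end{proof}

\section{Algebraization of Bounded Groups II}\label{bounded2}

The map $f$ is \'etale on a dense open subset $\sU_0\subseteq\sU$, but it may be ramified or undefined at points of $\Sigma$. An identity involving $f$ is understood to hold wherever the arguments of $f$ lie in $\sU_0$. Each $\xi\in\mathfrak g=\operatorname{Lie}\sG$ defines a vector field on $\sX$, which lifts through $f$ to a rational vector field $\xi_\sU$ on $\sU$. Although $H$ may be countable, these vector fields have no poles along $\Sigma$. The proof uses invariant valuations in the manner of \cite{LV}.

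\begin{lem}\label{poles}
In Proposition \ref{generic}, the variety $\sU$ can be chosen so that all $\xi_\sU$ are regular.
\end{lem}

\begin{proof}
The points where some $\xi_\sU$ is not regular form a divisor $\mathsf D$ defined over $\R$. It suffices to show that $\mathsf D$ does not meet $\Sigma$, since it can then be removed. Each irreducible component $D$ of $\mathsf D_\C$ which meets $\Sigma$ gives a valuation $v_D(y)=\operatorname{ord}_D(y\circ f)$ of $\C(\sX)$.

Near a point $p\in\Sigma$, an element $h\in H$ extends to a biholomorphism $(\sU(\C),p)\to(\sU(\C),hp)$. It carries $\xi_\sU$ to $(\operatorname{Ad}(\rho(h))\xi)_\sU$, so it maps the analytic branches of $\mathsf D$ at $p$ to those at $hp$. Orders of vanishing can be computed along branches. Hence $\rho(H)$ permutes the finitely many valuations $v_D$.

Suppose that there is such a component $D$, and put $v=v_D$. Then $v$ is fixed by a Zariski dense subgroup of $\sG^0_\C$. For $y\in\C(\sX)^\times$, consider the rational function $\tilde y(g,u)=y(gf(u))$ on $\sG^0_\C\times\sU_\C$. Its order along $\sG^0_\C\times D$ equals the order of $\tilde y(g,\cdot)$ along $D$ for all $g$ in a dense Zariski open set. By density, this order is $v(y)$. The right invariant vector field $\xi$ on the first factor is regular and tangent to $\sG^0_\C\times D$, and it sends $\tilde y$ to $\widetilde{\xi y}$. Therefore
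\begin{equation}\label{log}
v(\xi y)\geq v(y)\qquad\text{for all }y\in\C(\sX)^\times.
\end{equation}

The extension $\C(\sU)/\C(\sX)$ is finite. So there are $y_1,\dots,y_{n-1}\in\C(\sX)$ of value zero whose restrictions to $D$ are algebraically independent, and there is $y_n\in\C(\sX)^\times$ with $k=v(y_n)>0$. At a general point of $D$, the functions $y_1,\dots,y_{n-1}$ and $w=y_n^{1/k}$ are holomorphic coordinates on $\sU(\C)$. By \eqref{log}, the functions $\xi y_1,\dots,\xi y_{n-1}$ and $\xi w=w\,\xi y_n/(ky_n)$ are holomorphic there. Thus no $\xi_\sU$ has a pole along $D$, a contradiction.
\end{proof}

We now integrate the vector fields. The problem is an algebraic counterpart of Palais' globalization problem \cite{Pa}. The key point is that the groupoid of \emph{all} local lifts of elements of $\sG$ is a scheme of finite type.

\begin{prp}\label{groupoid}
Let a real algebraic group $\sG$ act on a smooth variety $\sX$. Let $\sU$ be a smooth geometrically irreducible quasi-affine variety, and let $f:\sU\dashrightarrow\sX$ be \'etale on a dense open set $\sU_0$. Suppose that all $\xi_\sU$ are regular. Then there is a $\sG$-chart $\sR\rightrightarrows\sU$, with $\sR$ quasi-projective, such that
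$$\sR(\C)=\{(g,\varphi)\mid g\in\sG(\C),\ f\circ\varphi=g\circ f\},$$
where $\varphi$ runs over the germs of biholomorphisms of $\sU(\C)$. We have $c(g,\varphi)=g$, and the groupoid operations and complex conjugation are the obvious ones.

If $r=(g_0,\varphi)$ and $\Phi=t\circ(c,s)^{-1}$ is defined by the local inverse through $r$, then this local inverse sends $(g,u)$ to the pair consisting of $g$ and the germ of $\Phi(g,\cdot)$ at $u$.
\end{prp}

\begin{proof}
Call the pairs in the statement admissible. We first show that an admissible pair $(g_0,\varphi)$, with source $u_0$, has a unique \emph{extension}. By this we mean a holomorphic germ $\Phi$ at $(g_0,u_0)$ such that
$$\Phi(g_0,\cdot)=\varphi,\qquad f(\Phi(g,u))=gf(u).$$
For small $\xi\in\mathfrak g_\C$ and $v$ near $\varphi(u_0)$, let $A(\exp\xi,v)$ be the image of $v$ under the time one flow of $\xi_\sU$. The identity $f(A(g,v))=gf(v)$ holds near $(e,v)$ for $v\in\sU_0$, and hence everywhere by analytic continuation. So $\Phi(g,u)=A(gg_0^{-1},\varphi(u))$ is an extension.

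For uniqueness, choose $u_1$ near $u_0$ with $u_1,\varphi(u_1)\in\sU_0$. Since $f$ is injective near $\varphi(u_1)$, two extensions agree near $(g_0,u_1)$, and hence near $(g_0,u_0)$. The same argument shows that if $\Phi'$ and $\Phi$ extend two composable pairs and $\Phi''$ extends their product, then
\begin{equation}\label{compose}
\Phi'(g',\Phi(g,u))=\Phi''(g'g,u).
\end{equation}

Next we construct the scheme. Put
$$\sZ_0=\{(g,u,v)\in\sG\times\sU_0\times\sU_0\mid f(v)=gf(u)\}.$$
It is \'etale over $\sG\times\sU_0$, so it is smooth of pure dimension $\dim\sG+\dim\sU$. It is open in its closure $\sZ\subseteq\sG\times\sU\times\sU$. Let $\tilde\sZ$ be the normalization of $\sZ$, with the three projections $c,s,t$. Let $\sR\subseteq\tilde\sZ$ be the open set where $(c,s)$ and $(c,t)$ are \'etale.

The complex points of $\tilde\sZ$ above a point of $\sZ(\C)$ correspond to the irreducible components of the analytic germ of $\sZ$ at that point. The graph of an extension $\Phi$ is a smooth germ of full dimension in $\sZ(\C)$. So it is such a component, and it is its own normalization. The corresponding point lies in $\sR$. Conversely, at a point of $\sR(\C)$ the germ $t\circ(c,s)^{-1}$ is the extension of an admissible pair. This identifies $\sR(\C)$ with the set of admissible pairs, and it proves the last assertion of the proposition.

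It remains to show that the groupoid operations are morphisms over $\R$. By the local description and \eqref{compose}, they are continuous on complex points. Their domains $\sU$, $\sR$ and $\sR\times_{s,t}\sR$ are smooth. After composition with $\sR\to\sZ$, they become the morphisms
$$u\mapsto(e,u,u),\quad r\mapsto(c(r)^{-1},t(r),s(r)),\quad(r',r)\mapsto(c(r')c(r),s(r),t(r')).$$
Since $s$ and $t$ are smooth, each of these maps a dense open set into $\sZ_0$. The morphism $\tilde\sZ\to\sZ$ is finite and is an isomorphism over $\sZ_0$, so by normality of the domains they lift to morphisms into $\tilde\sZ$. The lifts agree with the groupoid operations on a dense set of complex points, and hence everywhere.
\end{proof}

\section{Actions on affine Nash manifolds}\label{affine}

Let $H$ be bounded in the global setting, and take the data given by Proposition \ref{generic}, Lemma \ref{poles} and Proposition \ref{groupoid}. Let $G$ be the group of all Nash diffeomorphisms $g$ of $M$ such that $f\circ g=\rho(g)\circ f$ for some $\rho(g)\in\sG(\R)$. The element $\rho(g)$ is unique, because $\sG$ acts faithfully and $f$ is dominant. Clearly $H\subseteq G$. Define
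$$\theta(g,x)=(\rho(g),\text{ the complexified germ of $g$ at $x$})\in\sR(\R).$$
By Proposition \ref{groupoid}, this is an algebraic model of the action of $G$.

\begin{prp}\label{hull}
The group $G$ has a structure of affine Nash group for which $\rho$, $\theta$ and the action on $M$ are Nash. The homomorphism $\rho$ has finite kernel and open image.
\end{prp}

\begin{proof}
Let $\Omega\subseteq\sR(\R)$ be the open semialgebraic set of arrows with both ends in $M$, and let $\Omega_\gamma$ be its fiber over $\gamma\in\sG(\R)$. Both $s$ and $t$ are local Nash diffeomorphisms from $\Omega_\gamma$ to $M$. For $g\in G$, the map $\theta(g,\cdot)$ is a continuous section of $s:\Omega_{\rho(g)}\to M$. Its image is open, closed and connected, so it is a connected component. Conversely, if $s$ and $t$ map a component of $\Omega_\gamma$ bijectively onto $M$, then $g=t\circ s^{-1}$ belongs to $G$ and the component is $\theta(g,M)$.

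By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, lying in the same component of a fiber of $c$ is a semialgebraic relation on $\Omega$. Hence $\Theta=\bigcup_g\theta(g,M)$ is semialgebraic. Fix $x_0\in M$, and let $Q$ be the set of real arrows with source $x_0$. It is an affine Nash manifold, and $c:Q\to\sG(\R)$ is a local diffeomorphism with finite fibers. The map $g\mapsto\theta(g,x_0)$ identifies $G$ with the semialgebraic set $\Theta\cap Q$. Under this identification $\theta$ is semialgebraic and $\rho$ is the restriction of $c$. So $\rho$ has finite kernel. Its image is a Zariski dense semialgebraic subgroup, and is therefore open.

By Hardt's theorem again, the pair $(\Omega,\Theta)$ is trivial over some nonempty connected open semialgebraic set $W\subseteq\rho(G)$. Choose $w_0\in W$ and a component of $\Omega_{w_0}$ contained in $\Theta$. The trivialization spreads it to an open subset of $\Omega$ whose fiber over $w\in W$ is $\theta(g_w,M)$ for some $g_w\in G$. The map $(c,s)$ is a bijective local diffeomorphism from this set to $W\times M$. Hence $\theta(g_w,x)$ is Nash in $(w,x)$.

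For any $g\in G$, it follows that
$$\theta(gg_{w_0}^{-1}g_w,x)=\theta(gg_{w_0}^{-1},g_wx)\,\theta(g_w,x)$$
is Nash in $(w,x)$. Its image under $c$ is $\rho(g)w_0^{-1}w$, so for $x=x_0$ it parametrizes a neighborhood of $g$ in $Q$. Thus $G$ is open in $Q$ and $\theta$ is Nash. The action $t\circ\theta$ is then Nash. So is the multiplication, because $\theta(g'g,x_0)=\theta(g',gx_0)\,\theta(g,x_0)$. The inversion is Nash by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have shown that (1) implies (2), (3) and the last assertion. By Lemma \ref{lie}, (2) implies (1). Assume (3), and define $\Omega_\gamma$ as above. For each $i$, the sets
$$\{(z(s(r)),z_i(t(r)))\mid r\in\Omega_\gamma\}\subseteq\R^{n+1},\qquad\gamma\in\sG(\R),$$
form a semialgebraic family of sets of dimension at most $n$. Each of them lies in the zero set of the product of its nonzero defining polynomials, and this product has bounded degree. The set with $\gamma=\rho(h)$ contains $(z(x),z_i(hx))$ for all $x\in M$. So the orbit $Hz_i$ is bounded.
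\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In (1), the group $H$ is a Lie group by the Bochner--Montgomery theorem on locally compact groups of diffeomorphisms \cite[Chapter V]{MZ}. It has finitely many components because $H/H^0$ is compact. In both parts, therefore, Lemma \ref{lie} applies, and the acting group $H$ maps to a Nash group $G$ as in Proposition \ref{hull}.

Nash subgroups satisfy the descending chain condition. So some point $p\in M^k$ has trivial stabilizer in $G$. The orbit $Gp$ is semialgebraic and homogeneous, hence a Nash submanifold, and $G\to Gp$ is a Nash diffeomorphism. The homomorphism $H\to G$ is thereby identified with $h\mapsto hp$. It is continuous in (1) and Nash in (2). Composing it with $\rho$ and $\theta$ gives the required model. If it is injective and Nash, then $H$ is a Nash subgroup of $G$ and is affine.
\end{proof}

\section{Actions on arbitrary Nash manifolds}\label{arbitrary}

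A non-affine Nash manifold may have no nonconstant Nash function, so Section \ref{bounded1} is not available. We obtain $\sX$ from the graphs of the orbit maps instead. The use of a space of cycles for such a purpose goes back to Weil and Rosenlicht, cf.\ \cite{HZ}.

\begin{proof}[Proof of Theorem \ref{local}]
By \cite[Theorem A]{HP1}, there is a local Nash isomorphism from $G$ to $\sG(\R)$ for a connected real algebraic group $\sG$. In coordinates, the action near $(e,x)$ is a Nash map $a:W\times B\to\R^n$, where $W\subseteq\sG(\R)$ and $B\subseteq\R^n$ are connected open semialgebraic sets. Let $\overline\sG$ be a projective completion of $\sG$ to which the action by right translations extends \cite[Theorem 5.2.2]{Br2}.

Let $F$ be the field generated over $\R(\sG\times\mathbb A^n)$ by the components of $a$, and let $K$ be the algebraic closure of $\R(\mathbb A^n)$ in $F$. Then $K$ is finitely generated. Its elements have zero derivative in the direction of $W$, so they are quotients of Nash functions on $B$. By the Artin--Mazur theorem, we may regard $B$ as an open subset of $\sU(\R)$, for a smooth geometrically irreducible quasi-affine variety $\sU$ with $K\subseteq\R(\sU)$.

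Let $\mathsf Y\subseteq\sU\times\overline\sG\times\mathbb P^n$ be the Zariski closure of the set of points $(u,g,a(g,u))$. Its function field $F\cdot\R(\sU)$ is a regular extension of $\R(\sU)$, because $F/K$ is regular and $\R(\sU)/K$ is algebraic. So over a dense open subset of $\sU$, the family $\mathsf Y$ is flat with geometrically integral fibers of dimension $\dim\sG$. It defines a rational map $f$ from $\sU$ to the Hilbert scheme of $\overline\sG\times\mathbb P^n$. For $u\in B$ in that open subset, $f(u)$ is the Zariski closure of the graph of $a(\cdot,u)$.

Such a closure is generically finite over $\overline\sG$, so it contains the graphs of only finitely many analytic maps on $W$. Since $a(e,u)=u$, the map $f$ is finite-to-one on a dense open subset of $B$. Hence the closure $\sX'$ of its image has dimension $n$.

Let $g\in\sG$ act on the Hilbert scheme through right translation by $g^{-1}$. The identity $a(g',a(g,u))=a(g'g,u)$ gives $f(a(g,u))=gf(u)$ near $(e,x)$. So $\sX'$ is stable under a neighborhood of $e$ in $\sG(\R)$, and hence under $\sG$. Let $\sX$ be its smooth locus. Near $x$, the rational vector fields $\xi_\sU$ agree with the analytic vector fields generating $a$, so they are regular at $x$. We remove their poles from $\sU$ and apply Proposition \ref{groupoid}. Near $(e,x)$, both $a$ and $t\circ(c,s)^{-1}$ are obtained by integrating the $\xi_\sU$, so they coincide.
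\end{proof}

\section{Linearization and slices}\label{slices}

We use the following case of \cite[Theorem 1.1]{AHR}.

\begin{thm}[Alper--Hall--Rydh]\label{ahr}
Let $\mathcal Y$ be a quasi-separated algebraic stack of finite type over $\C$ with affine stabilizers. Let $y\in\mathcal Y(\C)$, and let $\sS$ be a reductive subgroup of finite index in the stabilizer of $y$. Then there are an affine $\sS$-scheme $\mathsf W$ with a fixed point $w$ and an \'etale morphism $([\mathsf W/\sS],w)\to(\mathcal Y,y)$ which induces the given inclusion of stabilizers.
\end{thm}

\begin{proof}[Proof of Theorem \ref{linear}]
If $H$ is linear in some Nash coordinates, then it is bounded, as we see by taking these coordinates for $z$. Conversely, let $H$ be bounded. Apply Proposition \ref{generic}, Lemma \ref{poles} and Proposition \ref{groupoid} in the local setting, and extend scalars to $\C$. Write $x\in\sU$ for the origin and $\sR_x$ for the algebraic group of arrows from $x$ to $x$. The map $h\mapsto(\rho(h),h)$ embeds $H$ in $\sR_x(\C)$. Let $\sS$ be the Zariski closure of the image.

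We first show that $\sS$ is reductive. Put $\sT_k=\operatorname{Spec}(\mathcal O_{\sU,x}/\mathfrak m_x^{k+1})$. Since $(c,s)$ is \'etale, the morphism $\sS\times\sT_k\to\sG\times\sU$ has a unique lift
\begin{equation}\label{jet}
\sS\times\sT_k\longrightarrow\sR
\end{equation}
extending the inclusion of $\sS$. Composing it with $t$, we get an algebraic action of $\sS$ on $\sT_k$, in which $(g,\varphi)$ acts by the $k$-jet of $\varphi$. The germ $\varphi$ determines $g$, because $\sG$ acts faithfully on $\sX$. So the kernels of these actions have trivial intersection, and one of them is trivial. Thus $\sS$ is linear and has a faithful representation in which the dense subgroup $H$ is completely reducible. It follows that $\sS$ is reductive. It acts on $V=T_x\sU$ by differentials.

Consider the groupoid $\sR'=\sS\times_\sG\sR\rightrightarrows\sU$, with the projection $c':\sR'\to\sS$. The morphism $(c',s):\sR'\to\sS\times\sU$ is \'etale. The stack $\mathcal Y=[\sU/\sR']$ is quasi-separated and of finite type. Its stabilizers map to $\sS$ with finite kernel, so they are affine. The stabilizer of $x$ contains the diagonal copy of $\sS$ with finite index. Theorem \ref{ahr} gives an \'etale morphism $\mathcal W=[\mathsf W/\sS]\to\mathcal Y$.

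The stack $\sU\times_{\mathcal Y}\mathcal W$ is \'etale over $\sU$. Choose a scheme $\sU''$ \'etale over it, with a point $x''$ above the point $(x,w)$, and put $\sR''=\sU''\times_{\mathcal W}\sU''$. Then $\sU''\to\sU$ and $\sR''\to\sR'$ are \'etale, and $\sU''\to\mathcal W$ is smooth of relative dimension $\dim\sS$. Consequently $(c',s):\sR''\to\sS\times\sU''$ is \'etale, and $c'$ identifies the group of arrows at $x''$ with $\sS$. Let $\mathcal V$ be the vector bundle on $\mathcal W$ obtained from the representation $V$ through $\mathcal W\to\mathcal Y\to B\sS$. A section of $\mathcal V$ gives a morphism $\lambda:\sU''\to V$ satisfying
\begin{equation}\label{section}
\lambda(t(r))=c'(r)\,\lambda(s(r)),\qquad r\in\sR''.
\end{equation}

Let $\mathcal N\subseteq\mathcal W$ be the first infinitesimal neighborhood of the closed substack $[w/\sS]$. The preimage of $[w/\sS]$ in $\sU''$ is smooth of dimension zero. So the first infinitesimal neighborhood of $x''$, which we identify with $\sT_1$, is a connected component of the preimage of $\mathcal N$. In particular, $\sT_1\to\mathcal N$ is smooth and surjective. The groupoid $\sT_1\times_{\mathcal N}\sT_1$ is \'etale over $\sS\times\sT_1$, and this morphism is an isomorphism over $\sS\times\{x''\}$. Hence it is an isomorphism. By the uniqueness of \eqref{jet}, the target map is the action by $1$-jets. The canonical embedding $\sT_1\to V$ therefore satisfies \eqref{section}, and descends to a section of $\mathcal V$ over $\mathcal N$.

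Since $\mathsf W$ is affine and $\sS$ is reductive, taking global sections is exact on quasi-coherent sheaves over $\mathcal W$. So our section extends to $\mathcal W$. Through the \'etale map $\sU''\to\sU$, the resulting $\lambda$ becomes a holomorphic germ $(\sU(\C),x)\to(V,0)$ which is algebraic and satisfies $d\lambda_x=\mathrm{id}$. Let $\sigma=(g,\varphi)\in\sS(\C)$. By the last assertion of Proposition \ref{groupoid}, the arrow $r$ near $\sigma$ with $c'(r)=\sigma$ and source $u$ has target $\varphi(u)$. Thus \eqref{section} gives
$$\lambda\circ\varphi=d\varphi_x\circ\lambda.$$
The elements of $H$ and their differentials are real. So the real part of the restriction of $\lambda$ to $(\R^n,0)$ is an $H$-equivariant Nash germ, and its differential is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
The germs at $x$ of the elements of $H$ form a bounded group by Lemma \ref{lie}. The representations of $H$ on jets are Nash, and hence completely reducible. By Theorem \ref{linear} and its proof, there are an open ball $B$ around $0$ in $T_xM$ and a Nash map $\psi:(B,0)\to(M,x)$ with $d\psi_0=\mathrm{id}$, such that $\psi(hv)=h\psi(v)$ near $0$ for each $h\in H$.

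The set $B\cap h^{-1}B$ is convex, so this identity holds on all of it by analytic continuation. Hence $hv\mapsto h\psi(v)$ is a well-defined equivariant extension of $\psi$ to $HB$. It is analytic and semialgebraic. Let $N$ be an $H$-stable complement of $T_x(Gx)$ in $T_xM$. Let $S$ be the set of $v\in N\cap HB$ such that the map $G\times(N\cap HB)\to M$, $(g,v)\mapsto g\psi(v)$, is submersive at $(e,v)$. This set is open, semialgebraic and $H$-stable, and it contains $0$. The induced map $G\times^HS\to M$ is a submersion between manifolds of the same dimension.
\end{proof}

\section{Abelian quotients and arithmetic groups}\label{applications}

\begin{proof}[Proof of Theorem \ref{chevalley}]
Take the data of Section \ref{affine} for $H$. The Nash homomorphism $\rho:H\to\sG(\R)$ has finite kernel and Zariski dense image. So $\sG$ is connected and $\rho(H)=\sG(\R)^0$. Since $\sX$ has a real point, its Albanese morphism $\alpha:\sX\to\operatorname{Alb}(\sX)$ is defined over $\R$. It is equivariant for a homomorphism $\beta:\sG\to\operatorname{Alb}(\sX)$. The Nishi--Matsumura theorem (\cite{Mat}, see also \cite{Br1}) says that $\ker\beta$ is affine when a connected group acts faithfully on a smooth variety.

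Put $\mathsf A=\beta(\sG)$. By Poincar\'e reducibility, there is a homomorphism $q:\operatorname{Alb}(\sX)\to\mathsf A$ which restricts to an isogeny of $\mathsf A$. Then $q\beta\rho$ maps $H$ onto $\mathsf A(\R)^0$. Its kernel is almost linear, because $\ker(q\beta)$ is affine. A rational map from a smooth variety to an abelian variety is regular, so $q\circ\alpha\circ f$ is a morphism on $\sU$. After a translation, its restriction to $M$ is the required map.

An orbit map factors $H\to\mathsf A(\R)^0$ through $M$, up to a translation. The image of $\pi_1(H)$ has finite index in $\pi_1(\mathsf A(\R)^0)$, so $\dim\mathsf A\leq b_1(M)$. This proves the last assertion.
\end{proof}

For Theorem \ref{zimmer}, we adapt to fields the argument of Shalom and Willis \cite{SW} on commensurated subgroups.

\begin{prp}\label{birational}
Let $\Gamma$ have finite index in $\SL_m(\Z)$, $m\geq3$, and let it act by Nash diffeomorphisms on a connected affine Nash manifold of dimension $n$. Then $E$ has a finitely generated $\Gamma$-stable subfield $L$ of transcendence degree $n$ over $\R$.
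\end{prp}

\begin{proof}
Put $K=\R(z)$ and $\delta(\gamma)=[K\cdot\gamma K:K]$, so that $\delta(\gamma\gamma')\leq\delta(\gamma)\delta(\gamma')$. By Proposition \ref{field}, it suffices to bound $\delta$. Choose $q\geq1$ such that $\Gamma$ contains all $\SL_m(\Z)$-conjugates of the powers $e_{ij}^q$ of the elementary matrices. Let $u$ be such a conjugate. The relation $e_{ij}^{q^2k^2}=[e_{il}^{qk},e_{lj}^{qk}]$ shows that $\delta(u^{\pm qk^2})\leq C^k$ for a constant $C$ and all $k\geq1$.

Let $\overline E$ be an algebraic closure of $E$. With the topology of pointwise convergence, $\Aut(\overline E/\R)$ is a totally disconnected locally compact group, and $J=\operatorname{Gal}(\overline E/K)$ is a compact open subgroup. If $\tilde u$ extends $u$ to $\overline E$, then
$$\delta(u^k)=[J:J\cap\tilde u^kJ\tilde u^{-k}].$$
By M\"oller's formula \cite[Theorem 7.7]{Mo}, the limits $\lim_{k\to\infty}\delta(u^{\pm k})^{1/k}$ exist and are the scales of $\tilde u^{\mp1}$. Both equal $1$ by our estimate. An element which has scale $1$ together with its inverse normalizes a compact open subgroup (\cite{Wi}, see also \cite[Section 2]{SW}). That subgroup is commensurable with $J$, so $\delta$ is bounded on the powers of $u$.

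By \cite{CK}, every element of $\SL_m(\Z)$ is a product of a bounded number of powers of elementary matrices. Divide the exponents by $q$ and move the remainders to the right. This writes every $\gamma\in\Gamma$ as $u_1^{k_1}\cdots u_\nu^{k_\nu}\gamma_0$, where $\nu$ is fixed, the $u_i$ lie in a finite set of conjugates as above, and $\gamma_0$ lies in a finite subset of $\Gamma$. Hence $\delta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zimmer}]
Let $L$ be given by Proposition \ref{birational}. The image of $\Gamma$ in $\Aut(L)$ is infinite by Proposition \ref{field}. By the normal subgroup theorem \cite{Mar}, we may pass to a subgroup of finite index and assume that $\Gamma$ acts faithfully on $L$. Cantat and Xie \cite{CX} prove that if such a group acts faithfully and birationally on an irreducible complex projective variety, then the variety has dimension at least $m-1$, and that in the case of equality the action is birationally conjugate to a projective linear action on $\mathbb P^{m-1}$. Applied to $L\otimes_\R\C$, this gives $\dim M\geq m-1$. In the case of equality, it shows that $\Gamma$ is bounded.

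In that case, take $G$ and $\sG$ as in Section \ref{affine}. The group $\sG^0$ is nontrivial. It is perfect, because subgroups of finite index in $\Gamma$ have finite abelianization. Hence it is linear. By superrigidity \cite{Mar}, $\rho$ agrees on a subgroup of finite index with an isogeny $\SL_m\to\sG^0$ defined over $\R$. So $G^0$ has Lie algebra $\mathfrak{sl}_m(\R)$.

A proper subalgebra of $\mathfrak{sl}_m(\R)$ of codimension at most $m-1$ is the stabilizer of a line or of a hyperplane. Thus a nontrivial $G^0$-orbit in $M$ is open, and sending a point to its isotropy algebra makes the orbit an equivariant Nash covering of $\mathbb P^{m-1}(\R)$ or of its dual. Since $m\geq3$, the orbit is compact. Therefore it is all of $M$.
\end{proof}

\section{Examples in dimension $1$ and $2$}\label{examples}

In dimension one, the following examples show the role of our hypotheses.
\begin{itemize}
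\item The circle $\R/\Z$, with the Nash structure coming from the additive group, is a non-affine Nash group, see \cite{MS} and \cite{BCH}. It acts faithfully on itself. So $M$ must be assumed affine in Theorem \ref{main2}.
\item The germ $h(x)=x/2+x^2$ is analytically linearizable by Koenigs' theorem, so it acts semisimply on jets. Its $k$-th iterate has degree $2^k$. So it is not Nash linearizable, and boundedness is a real restriction in Theorem \ref{linear}.
\item Let $M$ be the real locus of the projective cubic $x^3=y^2+1$. The function $y$ maps $M$ bijectively onto $\mathbb P^1(\R)$. It is a Nash coordinate at the finite points, and $w=y^{-1/3}$ is one at infinity. The translations $y\mapsto y+\tau$ define a Nash action of $\R$, which reads $w\mapsto w(1+\tau w^3)^{-1/3}$ at infinity. Its vector field has a zero of order $4$. A nonzero vector field of an algebraic action on a smooth curve extends to the smooth completion, so its zeros have order at most $2$. Thus no curve is a model. Taking $\sG=\mathbb G_a$, $\sX=\mathbb P^1$ and $f=y$ in Proposition \ref{groupoid}, we get a chart whose group of arrows at infinity is $\mathbb G_a\times\mu_3$.
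\end{itemize}

In dimension two, even algebraic spaces do not suffice. Let $\SL_2(\R)$ act on the compact affine Nash manifold $M=\mathbb P^1(\R)\times\mathbb P^1(\R)$ by
$$g\cdot([v],\tau)=\Bigl([gv],\ \bigl(|gv|/|v|\bigr)^{1/3}\,\tau\Bigr),$$
where $|\cdot|$ is the Euclidean norm on $\R^2$. This is a Nash action. Suppose that $M$ had an \'etale Nash map to the real points of a smooth algebraic space with an action of an algebraic group $\sG$, equivariant for a Nash homomorphism $\rho:\SL_2(\R)\to\sG(\R)$. Since $\SL_2$ is semisimple and algebraically simply connected, $\rho$ is algebraic. The diagonal torus then fixes the image of the point $([e_1],0)$, and it acts on the tangent space there with integral weights. But the weights at that point are $-2$ and $1/3$. Hence stacks with nontrivial stabilizers cannot be avoided in Theorems \ref{main1} and \ref{main2}, even for a simple group acting on a compact surface.

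\end{document}
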